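\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Backreaction by monotonicity]
{Backreaction in an expanding vacuum spacetime, by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lott's theorem that the polarized
$T^2$-symmetric vacuum spacetimes of LeFloch and Smulevici have, on the
universal cover, a $C^0$ rescaling limit that is spatially homogeneous and
not Ricci-flat. Two monotonicity formulas replace the sharp asymptotics on
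which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

This paper is about the late-time geometry of expanding vacuum spacetimes.
To probe that geometry, one can choose points going to future infinity, take
the proper time of each point as the unit of length, and look for a pointed
limit. This is a type-III rescaling. If the convergence is only $C^0$ then
the limit need not be Ricci-flat, an effect known as backreaction. Lott
\cite[Proposition 1.1]{Lott (2018)} showed that this happens for the
spacetimes studied by LeFloch and Smulevici \cite{LeFloch-Smulevici (2016)}.

Those spacetimes are polarized and $T^2$-symmetric. In areal coordinates
\cite{BCIM (1997)} they are defined on $M = [R_*, \infty) \times T^3$, with
$R_* > 0$, by
\begin{equation} \label{metric}
g = e^{2(\eta - U)} (- dR^2 + a^{-2} d\theta^2) + e^{2U} (dx + G \, d\theta)^2
+ e^{-2U} R^2 (dy + H \, d\theta)^2.
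\end{equation}
The coefficients $\eta$, $U$, $G$, $H$ and $a > 0$ depend only on
$(R, \theta)$. The spacetimes are nonGowdy, meaning that the twist constant
$K = R^3 a e^{-2\eta} H_R$ is nonzero. Their initial data are required to be
close to a certain asymptotic regime. All that we use of this requirement is
that the data are inhomogeneous and that
\begin{equation} \label{mu}
\mu(R) = \frac{1}{R} \int_{S^1} \left( 1 + R^2 U_R^2 + R^2 a^2 U_\theta^2 +
K^2 R^{-2} e^{2\eta} \right) a^{-1} \, d\theta
\end{equation}
is small at one time.

\begin{proposition} \label{main}
There is an absolute constant $\epsilon > 0$ with the following property.
Let $g$ be a vacuum metric of the form (\ref{metric}), with $K \neq 0$.
Suppose that for some $R_0$,
\begin{equation} \label{hyp}
\mu(R_0) \le \epsilon \quad \text{and} \quad
(U, U_R) \text{ is not constant on the slice } \{R = R_0\}.
\end{equation}
Then along any sequence of points going to future infinity, the type-III
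rescalings of the universal cover converge in the pointed $C^0$-topology to
the metric
\begin{equation} \label{limit}
g_\infty = - du^2 + u^{\frac32} d\Theta^2 + dX^2 +
u \left( dY + 2 u^{\frac14} d\Theta \right)^2
\end{equation}
on $(0, \infty) \times \R^3$. This metric is smooth and spatially
homogeneous, and is not Ricci-flat.
\end{proposition}

Every spacetime covered by Lott's theorem satisfies (\ref{hyp}); see Remark
\ref{scope}. Thus Proposition \ref{main} contains that theorem.

The proof in \cite{Lott (2018)} starts from the asymptotics of all of the
metric coefficients, quoted from
\cite[Theorem 7.1]{LeFloch-Smulevici (2016)}. These are derived in Sections
3--7 of that paper, by linearizing an approximate ODE system at its fixed
point and closing a bootstrap that links the resulting decay to energy
estimates. Berger, Isenberg and Layne \cite{BIL (2020)} extended the same
method to some nonpolarized spacetimes. Ringstr\"om \cite{Ringstrom (2015)}
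independently obtained polarized asymptotics under a different smallness
assumption.

Our proof of Proposition \ref{main} takes only the reduced Einstein equations
from the literature. It has two ingredients. First, in coordinates adapted to
the slice through the basepoint, it is enough to know that
$K^2 R^{-2} e^{2\eta}$ tends to $1$ and that $U$ tends to a constant. No rates
are needed, and no limiting profiles for $a$ or $H$. Second, these two limits
follow from the monotonicity formulas (\ref{mono1}) and (\ref{mono2}), with no
linearization.

The rescaling and the limit metric are due to Lott. The weighted averages
below, and the idea that they approximately obey an ODE, come from
\cite{LeFloch-Smulevici (2016)}. The energy correction $\gamma$ is used there
too, and goes back to \cite{CBM (2001),Ringstrom (2004)}. Monotone products of
powers are a familiar tool in homogeneous cosmology
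\cite{Wainwright-Hsu (1989)}. As far as we know, the particular one in
(\ref{L}), and its use to absorb the error terms, are new in this setting.

Section \ref{sec2} recalls the notion of convergence. Section \ref{sec3} has
the monotonicity formulas. In Section \ref{sec4} we take the limit, and
Section \ref{sec5} has some closing comments.

\section{Rescaling limits} \label{sec2}

We follow \cite[Section 2]{Lott (2018)}. Pointed Lorentzian manifolds
$(M_i, g_i, p_i)$ converge to $(M_\infty, g_\infty, p_\infty)$ in the pointed
$C^0$-topology if each compact domain in $M_\infty$ that contains $p_\infty$
admits, for large $i$, codimension-zero embeddings $\phi_i$ into $M_i$ such
that $\phi_i(p_\infty) = p_i$ and $\phi_i^* g_i \rightarrow g_\infty$
uniformly.

For the metric (\ref{metric}), let $\tau(R)$ be the supremum of the lengths of
causal curves from the initial slice to the slice at time $R$. Let
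$\widetilde{M} = [R_*, \infty) \times \R^3$ be the universal cover, whose
metric we also call $g$. Given points
$p_i = (R_i, \theta_i, x_i, y_i) \in \widetilde{M}$ with
$R_i \rightarrow \infty$, the type-III rescalings are
$(\widetilde{M}, \tau(R_i)^{-2} g, p_i)$.

\section{Monotonicity in polarized nonGowdy spacetimes} \label{sec3}

\subsection{The Einstein equations}

If (\ref{metric}) is Ricci-flat then
\cite[(2-3), (2-5)--(2-8)]{LeFloch-Smulevici (2016)}
\begin{gather*}
(R a^{-1} U_R)_R = (R a U_\theta)_\theta, \qquad
(2 \ln a)_R = - K^2 R^{-3} e^{2\eta}, \\
\eta_R + \tfrac14 K^2 R^{-3} e^{2\eta} = R (U_R^2 + a^2 U_\theta^2), \qquad
\eta_\theta = 2 R U_R U_\theta, \\
G_R = 0, \qquad H_R = K R^{-3} a^{-1} e^{2\eta}.
\end{gather*}
We take the solution to be smooth; for weak solutions, see Remark \ref{weak}.
Let a prime denote the derivative with respect to $s = \ln R$. Put
\[
D = R a \, \partial_\theta, \qquad V = U', \qquad W = DU, \qquad
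J = V^2 + W^2, \qquad q = K^2 R^{-2} e^{2\eta} > 0.
\]
The equations give
\begin{equation} \label{system}
\begin{aligned}
V' & = DW - \tfrac12 qV, \qquad &
(\ln q)' & = 2J - 2 - \tfrac12 q, \qquad &
(\ln a)' & = - \tfrac12 q, \\
W' & = DV + W - \tfrac12 qW, \qquad &
D \ln q & = 4VW, &&
\end{aligned}
\end{equation}
along with
\begin{equation} \label{twist}
G' = 0, \qquad \left( H - \frac{2}{Ka} \right)' = 0.
\end{equation}
The goal of this section is the following statement.

\begin{proposition} \label{asymp}
If $\epsilon$ is a small enough absolute constant and (\ref{hyp}) holds, then
as $R \rightarrow \infty$ we have $q \rightarrow 1$ and $U \rightarrow c$,
uniformly in $\theta$, for some $c \in \R$.
\end{proposition}

\subsection{Spatial averages}

On each slice, let $\av{f}$ be the average of $f$ with respect to
$a^{-1} d\theta$, and let $\osc f = \max f - \min f$. Put
\[
\delta = \frac{1}{R} \int_{S^1} a^{-1} d\theta, \qquad
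E = \av{J}, \qquad Q = \av{q}, \qquad Z = \av{V},
\]
and
\[
F = E - Z^2 = \av{(V-Z)^2 + W^2}.
\]
Then $\mu = \delta (1 + E + Q)$, and the second condition in (\ref{hyp}) says
that $F(R_0) > 0$. From the definitions and the equation for $a$,
\begin{equation} \label{rules}
\av{Df} = 0, \qquad \osc f \le \delta \av{|Df|}, \qquad
\av{f}' = \av{f'} + \tfrac12 \av{(q - Q) f}.
\end{equation}
Our error terms will be the three covariances
\[
\alpha = \av{(q-Q) J}, \qquad \beta = \av{(q-Q) U}, \qquad
\gamma = \av{(V-Z) U}.
\]
Equations (\ref{system}) imply that
\[
J' = 2D(VW) + 2W^2 - qJ, \qquad
(UV)' = D(UW) + V^2 - W^2 - \tfrac12 qUV.
\]
Using (\ref{rules}), and writing $\gamma = \av{UV} - Z \av{U}$, we obtain
\begin{equation} \label{averages}
\begin{aligned}
\delta' & = (\tfrac12 Q - 1) \delta, \qquad &
Q' & = Q (2E - 2 - \tfrac12 Q) + 2 \alpha, \\
Z' & = - \tfrac12 QZ, &
E' & = 2 \av{W^2} - QE - \tfrac12 \alpha, \\
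\av{U}' & = Z + \tfrac12 \beta, &
\gamma' & = \av{V^2 - W^2} - Z^2 - \tfrac12 Q \gamma - \tfrac12 Z \beta.
\end{aligned}
\end{equation}
In $E' + \gamma'$, the averages of $V^2$ and $W^2$ recombine into $E$. So we
pass to the variables
\[
w = F + \gamma, \qquad
n = 3 + 2(E + \gamma) + \tfrac12 Q = 3 + 2w + 2Z^2 + \tfrac12 Q,
\]
for which (\ref{averages}) gives the exact equations
\begin{equation} \label{ode}
\begin{aligned}
n' & = (1 - \tfrac12 Q) n - 3 - 2Z^2 - \left[ 2 \gamma + Z \beta \right], \\
w' & = (1 - Q) w +
\left[ (\tfrac12 Q - 1) \gamma - \tfrac12 \alpha - \tfrac12 Z \beta \right], \\
Q' & = (n - 5 - Q) Q + \left[ 2 \alpha - 2 Q \gamma \right].
\end{aligned}
\end{equation}
The next lemma controls the terms in square brackets. The constants implicit
in $O(\cdot)$ are always absolute.

\begin{lemma} \label{errors}
At any time when $\mu \le \frac12$, we have
\begin{gather*}
\osc U \le \delta \sqrt{F}, \qquad
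\max |q - Q| = O(\delta Q \sqrt{EF}), \\
|\gamma| \le \delta F, \qquad \alpha = O(\delta QEF), \qquad
Z \beta = O(\delta^2 QEF).
\end{gather*}
\end{lemma}

\begin{proof}
By (\ref{rules}) and the Cauchy--Schwarz inequality,
$\osc U \le \delta \av{|W|} \le \delta \sqrt{F}$ and
\[
\osc \ln q \le 4 \delta \av{|VW|} \le 4 \delta \sqrt{EF} \le 2.
\]
This proves the first two bounds. Since $V - Z$ and $q - Q$ have average zero,
\[
|\gamma| \le \av{|V - Z|} \osc U, \qquad
|\alpha| \le \av{|J - Z^2|} \max |q-Q|, \qquad
|\beta| \le \max |q-Q| \, \osc U.
\]
Now use $\av{|V-Z|} \le \sqrt{F}$ and $|Z| \le \sqrt{E}$. As
$J - Z^2 = (V-Z)^2 + W^2 + 2Z(V-Z)$, these also give
$\av{|J - Z^2|} \le 3 \sqrt{EF}$.
\end{proof}

In particular, when $\mu \le \frac12$ we have $|\gamma| \le \frac12 F$, and so
\begin{equation} \label{compare}
w \ge \tfrac12 F, \qquad
\tfrac12 (1 + E + Q) \le n - 1 \le 3 (1 + E + Q).
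\end{equation}

\subsection{Two monotone quantities}

\begin{proof}[Proof of Proposition \ref{asymp}]
We first show that $\mu$ stays small. Put $N = (n-1) \delta$. From
(\ref{averages}) and (\ref{ode}),
\[
N' = - \delta \left( 2 + \tfrac12 Q + 2Z^2 + 2 \gamma + Z \beta \right).
\]
Let $\epsilon$ be small. As long as $\mu \le 7 \epsilon$, Lemma \ref{errors}
gives $|\gamma| \le \mu$ and $Z \beta = O(\mu^2 Q)$, and hence
\begin{equation} \label{mono1}
N' \le - \delta.
\end{equation}
Then (\ref{compare}) gives $\mu \le 2N \le 2N(R_0) \le 6 \epsilon$. By
continuity, $\mu \le 6 \epsilon$ and (\ref{mono1}) hold for all $R \ge R_0$.
Since $N > 0$, it follows that $\int^\infty \delta \, ds < \infty$.

By (\ref{compare}), $E$, $F$ and $Q$ are $O(n)$, and $F \le 2w$. So by Lemma
\ref{errors}, the three brackets in (\ref{ode}) are $O(\delta n^2)$ times $n$,
$w$ and $Q$, respectively. In particular $w$, which is positive at $R_0$,
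stays positive by Gronwall's inequality. We obtain
\begin{equation} \label{logs}
\begin{aligned}
(\ln n)' & \le 1 - \tfrac12 Q - 3 n^{-1} + O(\delta n^2), \\
(\ln w)' & = 1 - Q + O(\delta n^2), \\
(\ln Q)' & = n - 5 - Q + O(\delta n^2).
\end{aligned}
\end{equation}
Now put
\begin{equation} \label{L}
L = \ln \frac{n^{12}}{w^5 Q}.
\end{equation}
As $w \le \frac12 n$ and $Q \le 2n$, we have $L \ge 6 \ln n > 0$. When we
combine the lines of (\ref{logs}), the multiples of $Q$ cancel and a perfect
square remains. Namely, for some absolute constant $C$,
\[
L' \le 12 - \frac{36}{n} - n + C \delta n^2 =
- \frac{(n-6)^2}{n} + C \delta n^2.
\]
We have $n^2 \le 2(n-6)^2 + 72$ and $\delta n \le 4 \mu \le 24 \epsilon$.
Therefore, if $96 \, C \epsilon \le 1$ then (\ref{mono1}) gives
\begin{equation} \label{mono2}
(L + 72 \, C N)' \le - \frac{(n-6)^2}{2n}.
\end{equation}

It remains to read off the limits. By (\ref{mono2}), $L$ is bounded. Hence so
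are $n$, $E$ and $Q$, and $\int^\infty (n-6)^2 \, ds < \infty$. By
(\ref{ode}), $n'$ is bounded, so $n \rightarrow 6$. In the same way, $\delta$
is integrable and has bounded derivative, so $\delta \rightarrow 0$. The last
line of (\ref{logs}) becomes
\[
(\ln Q)' = 1 - Q + o(1).
\]
Given $\sigma \in (0,1)$, at late times the right-hand side is at most
$- \sigma/2$ if $Q \ge 1 + \sigma$, and at least $\sigma/2$ if
$Q \le 1 - \sigma$. Thus $Q \rightarrow 1$, and Lemma \ref{errors} shows that
$q \rightarrow 1$ uniformly.

Finally, $Z' = - \frac12 QZ$ implies that $Z$ decays exponentially in $s$,
while $|\beta| \le 2Q \osc U \le 2 Q \sqrt{F} \, \delta$. So
$\av{U}' = Z + \frac12 \beta$ is integrable and $\av{U}$ has a limit $c$. As
$\osc U \rightarrow 0$, we conclude that $U \rightarrow c$ uniformly.
\end{proof}

\begin{remark} \label{scope}
The perimeter and the energy of \cite{LeFloch-Smulevici (2016)} are $R \delta$
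and $\delta E/R$. In our variables, the asymptotic regime of that paper is
$E = \frac54$, $Q = 1$, $Z = \delta = 0$. There $\mu = 0$ and $F = \frac54$,
so initial data close to the regime satisfy (\ref{hyp}) at the initial time.

It does not matter how this closeness is quantified, because (\ref{hyp}) is
also {\em necessary} for $q$ to tend uniformly to $1$. Indeed, suppose that it
does. By (\ref{averages}), $\delta \rightarrow 0$ and $Z \rightarrow 0$. Since
$Q$ converges, $Q' = 2 \av{qJ} - 2Q - \frac12 Q^2$ tends to zero along some
sequence of times going to infinity. Along that sequence
$E \rightarrow \frac54$, so $\mu \rightarrow 0$ and $F \rightarrow \frac54$.
Thus (\ref{hyp}) holds for every spacetime that obeys even the first of the
estimates \cite[(3.2)]{Lott (2018)}, and so for every spacetime treated there.
\end{remark}

\begin{remark} \label{weak}
The weakly regular solutions of \cite{LeFloch-Smulevici (2016)} have
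$(U, U_R, \eta, a)$ continuous in $R$ with values in
$H^1 \times L^2 \times W^{1,1} \times W^{2,1}$. On compact time intervals they
are uniform limits, in that norm, of smooth solutions
\cite[Theorem 2.2]{LeFloch-Smulevici (2016)}. All of the averages in
(\ref{averages}) are continuous in that norm, so (\ref{averages}) passes to
the limit. The rest of the proof applies as written, except that the
coordinate changes in the next section are then only $C^2$.
\end{remark}

\section{The limit spacetime} \label{sec4}

\begin{proof}[Proof of Proposition \ref{main}]
Put $a_i(\theta) = a(R_i, \theta)$. Define coordinates on $\widetilde{M}$ by
\[
r = \frac{R}{R_i}, \qquad
\widehat{\theta} = \frac{1}{R_i} \int_{\theta_i}^\theta a_i^{-1} \, d\theta,
\qquad \widehat{x} = \frac{x - x_i}{R_i^2}, \qquad
\widehat{y} = \frac{y - y_i}{R_i}.
\]
They identify $\widetilde{M}$ with $[R_*/R_i, \infty) \times \R^3$, and $p_i$
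with $(1,0,0,0)$. Substitution into (\ref{metric}) gives
\begin{align*}
R_i^{-4} g = {} & K^{-2} q \, e^{-2U} r^2
\left( - dr^2 + (a_i/a)^2 \, d\widehat{\theta}^2 \right) \\
& + e^{2U} \left( d\widehat{x} + R_i^{-1} a_i G \, d\widehat{\theta} \right)^2
+ e^{-2U} r^2 \left( d\widehat{y} + a_i H \, d\widehat{\theta} \right)^2.
\end{align*}
The following limits are uniform on $I \times \R^3$, for any compact interval
$I \subset (0, \infty)$. By Proposition \ref{asymp}, $q \rightarrow 1$ and
$U \rightarrow c$. Integrating $(\ln a)' = - \frac12 q$ gives
$a_i \rightarrow 0$ and $a_i/a \rightarrow r^{\frac12}$. Then (\ref{twist})
gives $a_i G \rightarrow 0$ and $a_i H \rightarrow 2 K^{-1} r^{\frac12}$.

The length of a causal curve is at most $\int e^{\eta - U} dR$, with equality
when $(\theta, x, y)$ is constant. Since
$e^{\eta - U} = (1 + o(1)) \, |K|^{-1} e^{-c} R$ uniformly in $\theta$, we get
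$\tau(R_i)^{-2} R_i^4 \rightarrow 4 K^2 e^{2c}$. Hence
\[
\tau(R_i)^{-2} g \longrightarrow
4 r^2 \left( - dr^2 + r \, d\widehat{\theta}^2 \right)
+ 4 K^2 e^{4c} \, d\widehat{x}^2
+ 4 r^2 \left( K \, d\widehat{y} + 2 r^{\frac12} d\widehat{\theta} \right)^2.
\]
This is (\ref{limit}), with $u = r^2$, $\Theta = 2 \widehat{\theta}$,
$X = 2K e^{2c} \widehat{x}$ and $Y = 2K \widehat{y}$.

The metric $g_\infty$ is smooth, and the translations of $\R^3$ preserve it.
Its slices are flat. In the orthonormal coframe $u^{\frac34} d\Theta$,
$u^{\frac12} (dY + 2 u^{\frac14} d\Theta)$, $dX$, their second fundamental
form, taken as half the $u$-derivative of the spatial metric, is
\[
k = \frac{1}{4u}
\begin{pmatrix} 3 & 1 & 0 \\ 1 & 2 & 0 \\ 0 & 0 & 0 \end{pmatrix}.
\]
By the Gauss equation, the Einstein tensor $T$ of $g_\infty$ satisfies
\begin{equation} \label{density}
T(\partial_u, \partial_u) = \frac12 \left( (\tr k)^2 - |k|^2 \right) =
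\frac{25 - 15}{32 u^2} = \frac{5}{16 u^2} > 0.
\end{equation}
Thus $g_\infty$ is not Ricci-flat.
\end{proof}

\begin{remark}
We also have
$\Ric(\partial_u, \partial_u) = - \partial_u \tr k - |k|^2 = \frac{5}{16u^2}$.
Comparison with (\ref{density}) shows that $g_\infty$ has zero scalar
curvature. So $T$ is trace-free, as in the framework of
\cite{Green-Wald (2011)}. Computing the spatial components from $k$ gives
\[
T = \frac{5}{16 u^2} \left( du^2 + u^{\frac32} d\Theta^2 \right).
\]
In the version of \cite{Lott (2018)} cited below, a comment after Proposition
1.1 lists $T_{00}$ as the only nonzero component, which omits the second term.
The proposition itself is unaffected, and we claim no priority for the
correction.
\end{remark}

\section{Discussion} \label{sec5}

The argument is short because the dissipation $(n-6)^2/n$ grows linearly in
$n$, while the errors are of size $(\delta n) \, n$. One small quantity
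therefore controls all of the errors, however far $E$ and $Q$ are from their
limits and however weak the initial inhomogeneity is.

We have not recovered the rates of convergence in
\cite{LeFloch-Smulevici (2016)}, which the rescaling limit does not see. Nor
have we treated arbitrary initial data. By Proposition \ref{asymp} and Remark
\ref{scope}, an inhomogeneous polarized nonGowdy solution has
$q \rightarrow 1$ uniformly exactly when $\mu \le \epsilon$ at some time. We
do not know whether this always happens.

\end{document}
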